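\documentclass[aps,prl,preprint,showkeys,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bk}{{\bf k}}
\newcommand{\br}{{\bf r}}

\begin{document}

\title{Nonlocal interactions in a BEC: the sharp limit on exactly linear sound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gradient correction to the Gross-Pitaevskii equation is known to cancel the
quartic term of the Bogoliubov spectrum without changing the velocity of sound
$c$. We determine how far this cancellation can be carried by a genuine pair
potential, with no gradient expansion. In one dimension, a potential for which
$\omega=c|k|$ holds exactly for all $|k|\le K$, and for which the uniform
condensate is the true ground state, exists if and only if
$K<2\sqrt3\,mc/\hbar$. At and beyond this value every such potential makes a
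large gas collapse. We obtain the corresponding sharp limit for every partial
reduction of the healing length and for rectangular windows of wave vectors in
two and three dimensions. For our potentials, the low-lying many-body spectrum
converges in the mean-field limit to that of a free massless field. Wider windows
are possible only in a metastable condensate, whose best energy barrier in one
dimension falls as $K^{-5}$.
\end{abstract}

\keywords{analogue gravity, BEC, Bogoliubov spectrum, healing length, thermodynamic stability}

\maketitle

\section{1. Introduction}
Sound in a moving fluid propagates like a massless field on a curved spacetime.
This observation of Unruh \cite{unruh} has made the Bose-Einstein condensate (BEC)
a leading laboratory model for horizons and expanding universes
\cite{garay,review}. The analogy requires a linear dispersion relation, whereas a
condensate of density $n_0$ with a contact coupling $g$ has the Bogoliubov spectrum
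\begin{equation}
\omega^2=c^2k^2+\frac{\hbar^2k^4}{4m^2},\qquad c^2=\frac{gn_0}{m}.
\end{equation}
Lorentz invariance is therefore only approximate at small $k$, and it is lost
altogether at $k\sim mc/\hbar$. The healing length acts as the Planck length of
the analogue system.
\par
Sarkar and Bhattacharyay \cite{sb} proposed to move this scale by means of the
range of the interaction. Expanding the nonlocal term of the Gross-Pitaevskii (GP)
equation to second order in gradients, they obtained
\begin{equation}\label{sb}
\omega^2=c^2k^2+(1-\alpha)\frac{\hbar^2k^4}{4m^2},
\end{equation}
with $\alpha=8\pi a^3n_0/3$, where $a$ is the scattering length. The healing
length $\xi=(\hbar/2mc)\sqrt{1-\alpha}$ then vanishes at $\alpha=1$ while $c$
stays finite. Two things are left open by this argument. The first is the effect
of the discarded gradients, which become important at the very wave numbers one
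hopes to gain. The second is stability, because the term that cancels the quantum
pressure lowers the energy of density modulations, and a real $\omega$ does not
protect the gas against modulations of large amplitude.
\par
In this paper we settle both questions by optimizing over all pair potentials. We
show that Eq.~(\ref{sb}) can hold exactly on a finite window of wave numbers, with
the uniform condensate as the unique ground state, and we find the largest such
window for every $0<\alpha\le1$. For a vanishing healing length it extends to the
phonon energy $2\sqrt3\,mc^2\simeq3.46\,mc^2$.
\par
Modified condensate spectra have been studied in several other settings. Lorentz
violation has been analysed in two-component \cite{lvw} and relativistic
\cite{fagnocchi} condensates. Fischer and coworkers have used dipolar forces to
reshape the spectrum in analogue cosmologies and black holes
\cite{cha,ribeiro,chandran}, and Ref.~\cite{schmidt} treats the effect of the
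superluminal Bogoliubov modes on a cosmological simulator. These works take a given
microscopic model, and their spectra are linear only approximately. On the side
of stability, the uniform state is known to be a ground state when the Fourier
transform $\hat V$ of the potential is non-negative, and to lose this property at
high density when $\hat V$ changes sign \cite{ln}. The standard test of
thermodynamic stability is that $V$ be a non-negative function plus a function
with non-negative transform \cite{ruelle}. Baumgartner \cite{baum} found stable
potentials that fail this test. S\"ut\H{o} \cite{suto} showed with a cosine trial
density that stability requires $\hat V(k)\ge-2\hat V(0)$, and our impossibility
proof is an application of his idea. The main new step here is the converse. We
show that this bound can be approached along the entire parabola demanded by
Eq.~(\ref{sb}), without any other state falling below the uniform one.

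\section{2. Model}
We keep the full nonlocal GP equation in $d=1,2$ or $3$ dimensions,
\begin{equation}\label{gp}
i\hbar\frac{\partial\psi}{\partial t}=-\frac{\hbar^2}{2m}\nabla^2\psi
+\left(V*|\psi|^2\right)\psi .
\end{equation}
The potential $V$ is real and even. It may be any finite signed measure with
$\int|\br|\,|V|<\infty$, so that contact and shell terms are allowed. We put
$g=\hat V(0)>0$ and $\phi(\bk)=\hat V(\bk)/g$. The function $\phi$ is bounded and
continuously differentiable, with $\phi(0)=1$. Unless they are displayed, we set
$\hbar=m=c=n_0=1$, so that $g=1$ and wave numbers are measured in units of
$mc/\hbar$.
\par
Place the gas in a rectangular periodic box. Write $\av{\cdot}$ for the spatial
average, $\|f\|^2=\av{|f|^2}$, and $\hat f(\bk)=\av{fe^{-i\bk\cdot\br}}$. For a
state with $\|\nabla\psi\|<\infty$ and density $n=|\psi|^2=1+\eta$, $\av\eta=0$,
the energy per particle is
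$e[\psi]=\frac12\|\nabla\psi\|^2+\frac12\sum_\bk\phi|\hat n|^2$. Since
$|\nabla\psi|\ge|\nabla|\psi||$,
\begin{equation}\label{energy}
2\big(e[\psi]-e[1]\big)\ \ge\ I[n]+\sum_\bk\phi(\bk)|\hat\eta(\bk)|^2,
\qquad I[n]=\|\nabla\sqrt n\|^2 .
\end{equation}
We call $V$ \emph{admissible} if $\psi=1$ minimizes $e$ at this mean density in
every rectangular periodic box. We say that the gas \emph{collapses} if the
infimum of $e$ tends to $-\infty$ as the side of a cubic box tends to infinity.
\par
The difficulty is visible in Eq.~(\ref{energy}). For weak modulations
$I[n]\simeq\frac14\|\nabla\eta\|^2$, and this is the term to be cancelled by the
interaction. For strong modulations, $I[n]$ grows only linearly with the density,
while the interaction that cancels it grows quadratically.

\section{3. Exactly Linear Collective Modes in a nonlocal BEC}
Insert $\psi=e^{-it}\big(1+ue^{i(\bk\cdot\br-\omega t)}
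+v^*e^{-i(\bk\cdot\br-\omega t)}\big)$ in Eq.~(\ref{gp}) and linearize. This gives
$\omega u=(k^2/2+\phi)u+\phi v$ and $-\omega v=(k^2/2+\phi)v+\phi u$, so that
\begin{equation}\label{disp}
\omega^2=k^2\left(\phi(\bk)+\frac{k^2}{4}\right).
\end{equation}
Take a window $B=\{\bk:|k_j|\le K_j,\ j=1,\dots,d\}$ with all $K_j>0$, and put
$K^2=\sum_jK_j^2$. Equation (\ref{sb}) holds on $B$ precisely when
\begin{equation}\label{parab}
\phi(\bk)=1-\frac{\alpha k^2}{4}\qquad\text{for }\bk\in B .
\end{equation}
\par
\textbf{Main result.} \emph{Let $0<\alpha\le1$. An admissible potential whose
spectrum is exactly Eq.~(\ref{sb}) on $B$ exists if and only if}
\begin{equation}\label{main}
\boxed{\alpha K^2<12\left(\frac{mc}{\hbar}\right)^2}.
\end{equation}
\emph{When this holds, $V$ can be chosen smooth and rapidly decreasing, with the
uniform state as the only minimizer up to a phase, and with $\omega/|\bk|$
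non-decreasing along every ray. When it fails, every potential with this spectrum
on $B$ makes the gas collapse.}
\par
We first record what simpler potentials can do. The impossibility is then proved
in Sec.~3.2, and the existence in Secs.~3.3--3.5.

\subsection{3.1 \underline{Simpler potentials}}
Let $\alpha=1$ and $d=1$. A repulsive potential, $V\ge0$, is a probability
measure in our units. Average the identity
$1-\cos2kx=4(1-\cos kx)-2(1-\cos kx)^2$ over it. For $y=1-\phi$, the
Cauchy-Schwarz inequality gives the familiar bound $y(2k)\le4y(k)-2y(k)^2$.
Suppose that $|\omega^2/k^2-1|=|k^2/4-y(k)|\le\varepsilon$ for $0<k\le K$. Then
$2y(K/2)^2\le4y(K/2)-y(K)\le5\varepsilon$, and hence
\begin{equation}\label{rep}
K^2\le16\left(\varepsilon+\sqrt{5\varepsilon/2}\right).
\end{equation}
No repulsive potential, including the Gaussian of Ref.~\cite{sb}, has an exactly
linear spectrum on any window. For $\varepsilon=10^{-3}$ all of them have
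$K<0.91$.
\par
If instead $\phi\ge0$, admissibility is immediate from Eq.~(\ref{energy}), but
Eq.~(\ref{parab}) then forces $K\le2$. If $V=V_1+V_2$ with integrable $V_1\ge0$
and $V_2$ such that $\hat V_2\ge0$, then $\phi\ge-\hat V_1(0)\ge-1$, which forces
$K\le2\sqrt2$. The known sufficient criteria thus stop short of $2\sqrt3$.
\par
There is an elementary example that goes beyond $K=2$. With $\rho=\sqrt n$ and
$\rho_{\bf y}(\br)=\rho(\br+{\bf y})$,
\begin{equation}
(\rho^2-1)(\rho_{\bf y}^2-1)+(\rho-\rho_{\bf y})^2=(\rho\rho_{\bf y}-1)^2\ge0 .
\end{equation}
Use $\|\rho-\rho_{\bf y}\|\le\|{\bf y}\cdot\nabla\rho\|$ and average over the
sphere $|{\bf y}|=\sqrt d$. This yields $I[n]+\sum\Omega|\hat\eta|^2\ge0$, where
$\Omega=\cos k$ for $d=1$ and $\Omega=\sin(\sqrt3k)/(\sqrt3k)$ for $d=3$. Every
$\phi\ge\Omega$ is therefore admissible. Now $(1-\Omega)/k^2$ decreases on
$0<k<2\pi/\sqrt d$, and it still exceeds $1/4$ at $k_*=2.78$ for $d=1$ and at
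$k_*=2.13$ for $d=3$. Let $0\le\zeta\le1$ be a smooth radial cutoff that equals
one for $|\bk|\le k_*$ and vanishes slightly beyond. Then
\begin{equation}\label{example}
\phi=\Omega+\zeta\left(1-\frac{k^2}{4}-\Omega\right)
\end{equation}
is admissible and isotropic, and it has $\omega=|\bk|$ for $|\bk|\le k_*$.

\subsection{3.2 \underline{Collapse beyond the limit}}
Take a real, smooth, compactly supported $w\neq0$ and numbers $q_j>0$. Define
\begin{equation}
f(\br)=w(\br/R)\prod_j\sqrt2\cos(q_jx_j/2),\qquad
f^2=w^2(\br/R)\prod_j(1+\cos q_jx_j).
\end{equation}
As $R\to\infty$, the Fourier transform of $f^2$ concentrates at the $3^d$ points
$(z_1q_1,\dots,z_dq_d)$ with $z_j\in\{0,\pm1\}$. Since $\phi$ is bounded and
continuous, $U[f]=\int f^2\,(V*f^2)$ satisfies
\begin{equation}
R^{-d}U[f]\to Q({\bf q})\int w^4,\qquad
Q({\bf q})=\sum_{\bf z}4^{-\sum_j|z_j|}\,\phi(z_1q_1,\dots,z_dq_d).
\end{equation}
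For ${\bf q}\in B$, Eq.~(\ref{parab}) gives
\begin{equation}
Q({\bf q})=\left(\frac32\right)^d\left(1-\frac{\alpha q^2}{12}\right).
\end{equation}
If $\alpha K^2>12$, this is negative at the corner ${\bf K}=(K_1,\dots,K_d)$. If
$\alpha K^2=12$, the continuously differentiable function
$\tau\mapsto Q(\tau{\bf K})$ vanishes at $\tau=1$ with negative slope, so it is
negative for $\tau$ slightly above one. In both cases there is an $f$ with
$U[f]<0$, which we normalize by $\int f^2=1$. In a large cube of side $L$, the
state $\psi=L^{d/2}f$ has unit mean density and
\begin{equation}\label{collapse}
e[\psi]=\frac12\int|\nabla f|^2+\frac{L^d}{2}\big(U[f]+o(1)\big)\to-\infty .
\end{equation}
Here $o(1)$ is the contribution of the periodic images, which vanishes because
$V$ is a finite measure. This proves the collapse, whatever $\phi$ is outside
$B$. The same trial state makes the truncated model of Ref.~\cite{sb} collapse
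for every $\alpha>0$, since there Eq.~(\ref{parab}) holds at all $\bk$.

\subsection{3.3 \underline{Densities confined to the window}}
The existence proof rests on the following inequality. Let $G\ge0$ be a periodic
trigonometric polynomial in one variable, with wave numbers in $[-K,K]$ and any
mean value. Writing $x_+=\max(x,0)$, we claim that
\begin{equation}\label{key}
\boxed{\av{G'^2\left(1-\frac1G\right)_+}\le\frac{K^2}{3}\av{(G-1)^2}}.
\end{equation}
The left side bounds the amount by which $4I[G]$ falls short of $\av{G'^2}$. At
large amplitude, Eq.~(\ref{key}) reduces to a Bernstein inequality for
non-negative polynomials, but we need it at all amplitudes. The proof combines an
interpolation formula with a convex function, following the method of Riesz and
Zygmund \cite{zygmund}.
\par
By the Fej\'er-Riesz theorem, $G=|f|^2$, where $f$ is a trigonometric polynomial
with wave numbers in $[-\sigma,\sigma]$, $\sigma=K/2$. The period of $f$ may be
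twice that of $G$, and we average over the longer one. The Fourier series of $k^2$
on $[-\sigma,\sigma]$ gives
\begin{equation}\label{riesz}
-f''(x)=\sigma^2\sum_{\ell\in\mathbb Z}(-1)^\ell c_\ell\,f(x+\pi\ell/\sigma),
\qquad c_0=\frac13,\quad c_\ell=\frac{2}{\pi^2\ell^2}\ \ (\ell\ne0).
\end{equation}
The weights are positive and $\sum c_\ell=1$. Put $\rho=|f|$ and
\begin{equation}
P(\rho)=\tfrac13(\rho-1)_+^2(\rho+2),\qquad P'(\rho)=(\rho^2-1)_+ .
\end{equation}
The function $h=P(\rho)f/\rho$, taken to be zero where $\rho\le1$, is
continuously differentiable. Where $\rho>1$ it satisfies
\begin{equation}
\mathrm{Re}\,(h'^*f')=P'(\rho)\rho'^2+\frac{P(\rho)}{\rho}
\left(|f'|^2-\rho'^2\right)\ge P'(\rho)\rho'^2 .
\end{equation}
Integrating by parts and using Eq.~(\ref{riesz}), we find
\begin{equation}\label{step}
\av{P'(\rho)\rho'^2}\le-\mathrm{Re}\av{h^*f''}
\le\sigma^2\sum_\ell c_\ell\av{P(\rho(x))\,\rho(x+\pi\ell/\sigma)} .
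\end{equation}
A primitive $\Psi$ of $P$ is convex, so $P(r)(r'-r)\le\Psi(r')-\Psi(r)$. Take
$r=\rho(x)$ and $r'=\rho(x+\pi\ell/\sigma)$. The right side then has zero
average, so each average in the last sum of Eq.~(\ref{step}) is at most
$\av{\rho P(\rho)}$. Since $G'^2(1-1/G)_+=4P'(\rho)\rho'^2$, it follows that
\begin{equation}
\av{G'^2\left(1-\frac1G\right)_+}\le\frac{K^2}{3}
\av{(\rho-1)_+^2\,\rho(\rho+2)}.
\end{equation}
Finally $\rho(\rho+2)\le(\rho+1)^2$, which proves Eq.~(\ref{key}).

\subsection{3.4 \underline{Arbitrary densities}}
We return to $d$ dimensions and to a general density $n=1+\eta\ge0$ with
$\av\eta=0$ and $I[n]<\infty$. Split $\eta=\eta_<+\eta_>$ into the parts with
wave vectors inside and outside $B$. We show that for every $0<\delta<1$ there is
an $M\ge0$, independent of $n$ and of the periodic box, such that
\begin{equation}\label{robust}
\boxed{I[n]\ge\frac14\|\nabla\eta_<\|^2
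-\left(\frac{K^2}{12}+\delta\right)\|\eta_<\|^2-M\|\eta_>\|^2}.
\end{equation}
Below, $C\ge1$ denotes constants that depend only on $d$ and the $K_j$.
\par
Equation (\ref{key}) cannot be applied to $1+\eta_<$, which may be negative. Our
first step is to repair this. Let $\Gamma_s$, $0<s\le1$, be convolution with the
Gaussian whose transform is $e^{-sk^2}$, and put $F=\eta_<-\Gamma_s\eta$. Because
$\Gamma_sn\ge0$,
\begin{equation}
1+\eta_<=\Gamma_sn+F\ge-|F| .
\end{equation}
For a subset $S$ of $\{1,\dots,d\}$, let $\partial_S=\prod_{j\in S}\partial_j$.
We have $0\le1-e^{-sk^2}\le sK^2$ on $B$, and $|k_j|e^{-sk_j^2}\le s^{-1/2}$
everywhere. Hence
\begin{equation}
\|\partial_SF\|\le CX,\qquad X=s\|\eta_<\|+s^{-d/2}\|\eta_>\| .
\end{equation}
In one variable, $|F(x)|\le\int_0^1(|F|+|F'|)(x+y)\,dy$. Applying this in each
coordinate gives
$|F(\br)|\le\sum_S\int_{[0,1]^d}|\partial_SF(\br+{\bf y})|\,d{\bf y}$. Now define
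\begin{equation}
p(\br)=\prod_j\left(\frac{\sin\kappa x_j}{\kappa x_j\sin1}\right)^2,\qquad
b=p*\sum_S|\partial_SF|,
\end{equation}
with $\kappa=\min(1,K_1/2,\dots,K_d/2)$. The function $p$ is non-negative and
integrable, it is at least one on $[-1,1]^d$, and its transform is supported in
$B$. So $b$ is a trigonometric polynomial with wave vectors in $B$, and it
satisfies $b\ge|F|$ and $\|b\|\le CX$. Consequently
\begin{equation}\label{G}
G=1+\eta_<+b\ \ge0,\qquad \|n-G\|=\|\eta_>-b\|\le CX ,
\end{equation}
and $G$ has all its wave vectors in $B$.
\par
The second step is to compare $I[n]$ with the corresponding quantity for $G$. Fix
a direction $j$, denote $\partial_j$ by a prime, and put $\bar G=\max(G,1)$ and
$u=G'/\bar G$. The function $u$ is periodic and Lipschitz. Expanding
$\av{((\sqrt n)'-\sqrt n\,u/2)^2}\ge0$ and integrating by parts gives
\begin{equation}\label{dual}
4\|(\sqrt n)'\|^2\ge-\av{n(2u'+u^2)}
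\ge-\av{G(2u'+u^2)}-\|n-G\|\,\|2u'+u^2\| .
\end{equation}
For the first term on the right we use $G\le\bar G$, and then Eq.~(\ref{key}) on
each line parallel to the axis $j$:
\begin{equation}\label{first}
-\av{G(2u'+u^2)}=\av{2uG'-Gu^2}\ge\av{\frac{G'^2}{\bar G}}
\ge\|G'\|^2-\frac{K_j^2}{3}\|G-1\|^2 .
\end{equation}
For the second term, note that $2u'+u^2=2G''/\bar G\pm u^2$ almost everywhere,
with the minus sign where $G>1$. Let $\Lambda(r)=\int_r^\infty\max(y,1)^{-4}dy$.
Since $G\ge0$, we have $0\le\Lambda(G)\le\frac43\bar G^{-2}$. An integration by
parts gives
\begin{equation}
\av{u^4}=-\av{G'^3\,(\Lambda(G))'}=3\av{G'^2G''\Lambda(G)}\le4\av{u^2|G''|}.
\end{equation}
Thus $\|u^2\|\le4\|G''\|$, and $\|2u'+u^2\|\le6\|G''\|\le6K_j^2\|G-1\|$. Summing
Eq.~(\ref{dual}) over $j$, we obtain
\begin{equation}
I[n]\ge\frac14\|\nabla G\|^2-\frac{K^2}{12}\|G-1\|^2
-\frac{3K^2}{2}\|G-1\|\,\|n-G\| .
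\end{equation}
Insert $G-1=\eta_<+b$, and use Eq.~(\ref{G}) together with
$\|\nabla b\|\le K\|b\|$ and $\|\nabla\eta_<\|\le K\|\eta_<\|$. The result is
\begin{equation}
I[n]\ge\frac14\|\nabla\eta_<\|^2-\frac{K^2}{12}\|\eta_<\|^2
-C\left(X\|\eta_<\|+X^2\right).
\end{equation}
The last bracket is at most $4s\|\eta_<\|^2+3s^{-d-1}\|\eta_>\|^2$. The choice
$s=\delta/4C$ proves Eq.~(\ref{robust}), with $M$ proportional to
$\delta^{-d-1}$.

\subsection{3.5 \underline{Healing length}}
We can now build the potential. Let $\alpha K^2<12$, and choose $\lambda>1$ and
$\gamma>0$ with $\alpha\lambda^2K^2/12=1-3\gamma$. Let $0\le\chi\le1$ be a smooth
even function, non-decreasing along rays, that vanishes on $B$ and equals one
outside $\lambda B$. Apply Eq.~(\ref{robust}) to the window $\lambda B$ with
$\delta=\gamma$. Since $\alpha\le1$,
\begin{equation}
I[n]\ge\alpha I[n]\ge\sum_{\bk\in\lambda B}
\left(\frac{\alpha k^2}{4}-1+2\gamma\right)|\hat\eta|^2
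-M\sum_{\bk\notin\lambda B}|\hat\eta|^2 .
\end{equation}
Put $A=M+1$ and $\phi_0=(1-\chi)(1-\alpha k^2/4)+\chi A$. This function is at
least $1-\alpha k^2/4$ everywhere, and it equals $A\ge M+2\gamma$ outside
$\lambda B$. Therefore
\begin{equation}\label{phi0}
I[n]+\sum_\bk\phi_0|\hat\eta|^2\ge2\gamma\|\eta\|^2 .
\end{equation}
So $\phi_0$ is already admissible. It describes a contact repulsion of strength
$Ag$, partly compensated at long wavelengths by a smooth nonlocal interaction.
\par
The contact term can be smoothed out as well. By the Cauchy-Schwarz inequality,
$|\nabla\Gamma_sn|^2\le4(\Gamma_sn)\,\Gamma_s|\nabla\sqrt n|^2$, so
$I[\Gamma_sn]\le I[n]$ for any $s>0$. Applying Eq.~(\ref{phi0}) to $\Gamma_sn$
gives $I[n]+\sum(\phi_0-2\gamma)e^{-2sk^2}|\hat\eta|^2\ge0$. Our final choice is
\begin{equation}\label{phi}
\boxed{\phi(\bk)=\big(1-\chi(\bk)\big)\left(1-\frac{\alpha k^2}{4}\right)
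+\chi(\bk)\,Ae^{-2sk^2}}.
\end{equation}
The difference $\phi e^{2sk^2}-\phi_0=(1-\chi)(1-\alpha k^2/4)(e^{2sk^2}-1)$ is
supported in $\lambda B$ and tends uniformly to zero with $s$. Fix a new value of
$s$, so small that this difference is at least $-\gamma$ and that
$8As\le\alpha$. Equation (\ref{energy}) then yields
\begin{equation}\label{coercive}
e[\psi]-e[1]\ge\frac\gamma2\sum_\bk e^{-2sk^2}|\hat\eta(\bk)|^2
\end{equation}
in every periodic box. A minimizer must have $\eta=0$, and then $\nabla\psi=0$.
\par
The function (\ref{phi}) satisfies Eq.~(\ref{parab}). It is a Schwartz function,
and hence so is $V$. Its spectrum is
\begin{equation}\label{full}
\frac{\omega^2}{k^2}=1+(1-\alpha)\frac{k^2}{4}
+\chi(\bk)\left(Ae^{-2sk^2}-1+\frac{\alpha k^2}{4}\right).
\end{equation}
The last bracket is non-negative at $k=0$, and it is non-decreasing in $k^2$
because $8As\le\alpha$. So $\omega/|\bk|$ is non-decreasing along rays, and the
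proof of the main result is complete. In particular there is no roton, and the
Landau critical velocity is $c$.
\par
These potentials are also stable in Ruelle's sense. By Eq.~(\ref{collapse}),
admissibility implies $U[f]\ge0$ for all smooth compactly supported $f$. Letting
$f^2$ approach a sum of $N$ point masses gives
$\sum_{i<j}V(\br_i-\br_j)\ge-NV(0)/2$.
\par
In terms of $\xi$ and the usual healing length $\xi_0=\hbar/(\sqrt2mc)$,
Eq.~(\ref{main}) reads
\begin{equation}
\boxed{K^2\left(\xi_0^2-2\xi^2\right)<6}.
\end{equation}
The healing length can thus be reduced all the way to zero at a fixed velocity of
sound, on any window with $K<\sqrt6/\xi_0$.
\par
Allowing a small error gains little. In one dimension, suppose that an admissible
potential has $|\omega^2/k^2-1|\le\varepsilon$ for $0<k\le K$. Then
$0\le Q(K)=1+\phi(K)/2$ requires $K^2\le12+4\varepsilon$. Conversely, every
$K^2<12+4\varepsilon$ is reached by taking $\alpha=1-4\varepsilon/K^2$, or by a
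contact potential if this number is not positive. The supremum of $K$ is
therefore exactly $2\sqrt{3+\varepsilon}$, to be compared with Eq.~(\ref{rep}).

\subsection{3.6 \underline{Metastable BEC}}
A wider window is possible if one accepts a metastable condensate. Let $\alpha=1$
and consider the infinite line, where the energy relative to the uniform state is
\begin{equation}
E=\frac12\int|\psi'|^2dx+\frac12\int\phi\,|\hat\eta|^2\frac{dk}{2\pi},
\end{equation}
and $\hat\eta$ is now the Fourier integral. Consider paths of states, along which
$\eta$ is continuous in the maximum norm, that lead from $\psi=1$ to a state with
$E<0$. The barrier $\Delta(V)$ is the infimum over such paths of the highest
energy on the path. For all sufficiently large $K$ we claim that
\begin{equation}\label{barrier}
\boxed{\frac{\pi}{40K^5}\le\sup_V\Delta(V)\le\frac{C_0}{K^5}},
\end{equation}
where $C_0$ is an absolute constant and the supremum is over all potentials with
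$\omega=|k|$ on $[-K,K]$. The unit of energy here is $n_0\hbar c$.
\par
For the lower bound, let $K\ge2$ and $\phi=(1-k^2/4)\zeta(k/K)$. Here
$0\le\zeta\le1$ is smooth and even, equals one on $[-1,1]$, and vanishes outside
$[-2,2]$. Put $\delta=1/(2K^2)$. As long as $\max|\eta|\le\delta$, we have
$|\psi'|^2\ge(1-\delta)\eta'^2/4$, so that
\begin{equation}
2E\ge\int W|\hat\eta|^2\frac{dk}{2\pi},\qquad W=\phi+(1-\delta)\frac{k^2}{4}.
\end{equation}
Now $W\ge1-\delta k^2/4\ge1/2$ for $|k|\le2K$, and $W\ge k^2/8$ beyond. Hence
$\int dk/W\le8K+8/K\le10K$, and the Cauchy-Schwarz inequality gives
$\max|\eta|^2\le10KE/\pi$. Any path to negative energy must pass through
$\max|\eta|=\delta$, where $E\ge\pi/(40K^5)$.
\par
For the upper bound, choose $w$ with a smooth even transform $\hat w$ that is
positive for $0<|k|<1$ and zero elsewhere. Then
$J=\int ww'^2=-\frac12\int w^2w''$ is positive, being a positive multiple of
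$\int(\hat w*\hat w)\,k^2\hat w$. Follow the path $\psi=\sqrt{1+\eta}$ with
$\eta=\tau K^{-2}w(Kx)$ and $0\le\tau\le\tau_0=8\int w^2/J$. It conserves the
number of particles. It also involves only wave numbers in the window, so that
for every potential under consideration
\begin{equation}
2E=K^{-5}\left(\tau^2\int w^2-\frac{\tau^3}{4}
\int\frac{ww'^2}{1+\tau K^{-2}w}\right).
\end{equation}
The last integral tends to $J$ uniformly in $\tau$ as $K\to\infty$. For large $K$,
therefore, $E<0$ at $\tau_0$, while $2E\le K^{-5}\tau_0^2\int w^2$ along the
path. This proves Eq.~(\ref{barrier}).

\section{4. BEC as an analogue gravity system}
Take the potential (\ref{phi}) with $\alpha=1$. To produce a curved geometry, add a
contact coupling $c^2(\br,t)-1\ge0$ and the compensating external potential
$1-c^2(\br,t)$, as in Refs.~\cite{blv,carusotto}. A flow of unit density and
constant velocity ${\bf v}$ remains an exact solution. With
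$D_t=\partial_t+{\bf v}\cdot\nabla$, its density and phase perturbations obey
\begin{equation}
D_tn_1+\nabla^2\theta_1=0,\qquad D_t\theta_1+c^2n_1+\mathcal Rn_1=0 ,
\end{equation}
where $\mathcal R$ multiplies each Fourier component by $\phi+k^2/4-1$. For a
local condensate $\mathcal R=-\nabla^2/4$ is the quantum pressure. In our case it
vanishes identically on $B$. If $c$ depends only on time, the wave vectors
decouple, and every mode in $B$ satisfies
\begin{equation}\label{wave}
\boxed{D_t\left(c^{-2}D_t\theta_1\right)-\nabla^2\theta_1=0}.
\end{equation}
In three dimensions this is the massless wave equation in the metric
$ds^2=c^{-1}[-c^2dt^2+(d\br-{\bf v}dt)^2]$. It holds with no dispersive
correction, however fast $c$ varies. If $c$ also depends on position, the only
correction is the term $\mathcal Rn_1$, which involves only the components of
$n_1$ outside $B$.
\par
The ground-state property also carries the result beyond the GP equation. Set
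$c=1$ again, fix a periodic box of volume $\mathcal V$, and consider $N$ bosons
with the Hamiltonian
\begin{equation}
H_N=-\frac12\sum_{i=1}^N\nabla_i^2
+\frac{\mathcal V}{N-1}\sum_{i<j}V_{\rm per}(\br_i-\br_j),
\end{equation}
where $V_{\rm per}$ is the periodized potential. Its Hartree functional is
$e[\psi]$. We use the following theorem of Lewin, Nam, Serfaty and Solovej
(Theorem 2.2 of Ref.~\cite{lnss}), specialized to a bounded interaction in a
periodic box. Suppose that (i) the Hartree minimizer is unique up to a phase, (ii)
the Hessian at the minimizer is bounded below by a positive constant on the
orthogonal complement of the minimizer, and (iii) states within a bounded energy
of the ground state condense completely on the minimizer as $N\to\infty$. Then,
for each $\ell$, the $\ell$-th eigenvalue of $H_N-N\min e$ converges to the
$\ell$-th eigenvalue of the Bogoliubov Hamiltonian.
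\par
Condition (i) follows from Eq.~(\ref{coercive}). The Hessian has the eigenvalues
$k^2/2$ and $k^2/2+2\phi$ with $\bk\ne0$. The first is bounded away from zero in a
fixed box and the second is at least $2$ by Eq.~(\ref{full}), so (ii) holds.
Condition (iii) follows from (i), because for a confined system the reduced
density matrices of approximate ground states converge, along subsequences, to
mixtures of Hartree minimizers \cite{lnr}.
\par
The excitation energies of $H_N$ therefore converge, with multiplicities, to the
sums $\sum_{\bk\neq0}N_\bk\,\omega(\bk)$ with integers $N_\bk\ge0$. Modes outside
$B$ have $\omega\ge|\bk|>\min_jK_j$. Restoring units, the entire limiting
spectrum below $\hbar c\min_jK_j$ is thus
\begin{equation}
\boxed{E-E_0=\sum_{\bk\ne0}N_\bk\,\hbar c|\bk|},
\end{equation}
which is that of a free massless scalar field without its zero mode. On a ring,
the potential can be chosen so that this holds up to any prescribed energy below
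$2\sqrt3\,mc^2$.

\section{5. Discussions}
The cancellation of the quantum pressure proposed in Ref.~\cite{sb} can be made
exact, to all orders in $k$, in a condensate that is the true ground state of a
smooth pair potential. It requires an interaction that is attractive at some
distances, and it cannot be continued to arbitrarily short wavelengths. In one
dimension, stability sets the shortest wavelength at $\pi\hbar/(\sqrt3\,mc)$. For
a single-component GP condensate with pair forces, the analogue Planck scale can
therefore be displaced by a definite amount but not removed.
\par
The potentials needed have a range comparable to the healing length or longer, so
they call for engineered interactions in addition to a Feshbach resonance.
Photon-mediated interactions of tunable range and sign have been realized in
cavities \cite{vaidya,guo}, and a scheme for shaping them freely has been proposed
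\cite{bonifacio}. We have not studied an implementation. Our bound on the
amplitude $A$ grows as the limit is approached and has not been optimized, whereas
the example (\ref{example}) involves no large parameter.
\par
Some questions remain. The limit (\ref{main}) is sharp for rectangular windows.
For a spherical window in three dimensions, our results place the optimal radius
between $2.13$ and $2\sqrt3$ without fixing it. We have not treated the subluminal
case $\alpha>1$, the size of a vortex core, or corrections at finite $N$. A horizon
connects modes in the window to modes outside it, so Eq.~(\ref{wave}) does not by
itself imply an exactly thermal Hawking flux. It does provide a system in which
dispersion can be switched on at a chosen wave number while being strictly absent
below it.

\end{document}
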